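\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rl}{\langle\rho,\lambda\rangle}
\newcommand{\rmu}{\langle\rho,\mu\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Flatness of the multiplicative Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected almost simple group and let $X$ be a smooth
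projective curve of genus $g$, over an algebraically closed field whose
characteristic does not divide the order of the Weyl group. We bound the
dimension of every fiber of the multiplicative Hitchin fibration,
including the unipotent fiber. For $g\le 1$ it follows that the fibration
is flat over its whole base, with Cohen-Macaulay total space. For
$g\ge 2$ and $G$ of rank at least two we show that flatness fails for
pole divisors of arbitrarily large degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected almost simple group of rank $l$ and let $X$
be a smooth projective curve of genus $g$. A {\it multiplicative Higgs
bundle} is a $G$-torsor on $X$ together with a rational automorphism
$\varphi$. If the poles of $\varphi$ are bounded by a collection
$\lambda=(\lambda_x)_{x\in X}$ of dominant coweights, these pairs form an
algebraic stack $\M$. The fundamental characters of $\varphi$ define a
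morphism $h:\M\to\A$ to an affine space, the {\it multiplicative Hitchin
fibration}. In genus one this is the integrable system of Hurtubise and
Markman \cite{HM}, and in genus zero it is studied by Elliott and Pestun
\cite{EP}. In arbitrary genus it was introduced by Frenkel and Ng\^o
\cite{FN} as a geometric form of the trace formula.

The classical Hitchin fibration is flat. This rests on the theorem of
Laumon \cite{Lau}, Faltings \cite{Fal1} and Ginzburg \cite{Gin} on the
dimension of the global nilpotent cone. For Higgs fields on vector bundles
twisted by a line bundle of degree greater than $2g-2$, the corresponding
estimate is due to Chaudouard and Laumon \cite{CL}. In the multiplicative
case the results known to us for general $G$ concern the open subset
$\A^\heartsuit\subset\A$ over which $\varphi$ is generically regular
semisimple; see the work of Wang \cite{Wang} and, for a parabolic variant,
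of Ong \cite{Ong}. Over $\A^\heartsuit$ the fibers are assembled from
multiplicative affine Springer fibers, whose dimension was found by
Bouthier \cite{Bou} and Chi \cite{Chi}. That description does not apply to
the remaining fibers, such as the one where $\varphi$ is unipotent. In
this paper we answer the question whether $h$ is flat over all of $\A$.

Our main result (Theorem \ref{main}) concerns an irreducible closed
substack $\Z$ of an arbitrary fiber of $h$. If $z$ is the dimension of the
centralizer of $\varphi$ at the generic points of $\Z$ and $X$, then
$$\dim\Z\le\sum_{x\in X}\langle\rho,\lambda_x\rangle+(g-1)z.$$
The expected dimension of a fiber is the right hand side with $z=l$. Since
$z\ge l$, the outcome depends on the sign of $g-1$. For $g\le1$ and
$\lambda\neq0$ we prove that $h$ is flat and that $\M$ is Cohen-Macaulay
(Theorem \ref{flat}). In particular, every nonempty fiber of the elliptic
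system has half the dimension of $\M$. For $g\ge2$ the stack $\M$ is still
Cohen-Macaulay of the expected dimension when $\lambda$ is large (Theorem
\ref{high}). However, if $l\ge2$ the bound is attained with $z>l$ for
arbitrarily large $\lambda$, and $h$ is then not flat (Theorem
\ref{notflat}). Thus, in contrast to the additive case, no lower bound on
degrees ensures flatness. As an application of the genus zero case, the
coordinate rings of certain affine Grassmannian slices are free modules
over their classical Bethe subalgebras (Corollary \ref{bethe}).

The proof is by deformation theory. Modulo locally trivial deformations,
the tangent vectors to $\Z$ are sections of a torsion sheaf on the curve.
This sheaf carries a perfect pairing, and we show that the tangent vectors
are isotropic. The use of isotropy for such estimates goes back to
\cite{Lau} and to Kazhdan and Lusztig \cite{KL}. Our pairing is a lattice
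version of the two-form on conjugacy classes in \cite{AMM}. The main point
is isotropy at the poles of $\varphi$. We obtain it by splitting a central
extension, which is the image under $d\log$ of the familiar extension of
$G$ by $K_2$ (see \cite{St2} and \cite{BD}).

\section{Notation}

We work over an algebraically closed field $k$ of characteristic $p\ge0$,
where $p$ does not divide the order of the Weyl group $W$ of $G$. The Lie
algebra $\g$ of $G$ then has trivial center and carries a nondegenerate
invariant symmetric form $(\,,)$.

In order to allow poles of minuscule type we fix a connected reductive
group $G_+$ with derived group $G$, and we write $\det:G_+\to G_+/G$ for
the quotient map. The choice $G_+=G$ is permitted. Fix a maximal torus
$T_+$ of $G_+$ and a system of positive roots, and put $T=T_+\cap G$. Let
$\rho$ be half the sum of the positive roots and let $w_0\in W$ be the
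longest element. We extend the fundamental weights to characters
$\omega_1,\dots,\omega_l$ of $T_+$, and let $\chi_i$ be the character of
the Weyl module of $G_+$ with highest weight $\omega_i$.

The curve $X$ is connected, with function field $K$ and canonical bundle
$\Omega_X$.

\subsection{Conjugacy classes}\label{classes}

Each fiber of $(\chi_1,\dots,\chi_l):G\to\mathbb A^l$ is a finite union of
conjugacy classes. Semisimple classes are closed and centralizers have
dimension at least $l$ (see \cite{St1}).

Let $\gamma\in G(\overline K)$ have Jordan decomposition $su$, conjugacy
class $C$ and centralizer $H$. By our assumption on $p$, centralizers in
$G$ are smooth \cite{BMRT}, so that $C\simeq G/H$. Moreover, $p$ does not
divide the order of $\pi_0(H)$ (Section III.3 in \cite{SS}). The group
$M=Z_G(s)$ is connected and reductive. By the Borel-Tits theorem \cite{BT}
it has a parabolic subgroup $P$ which contains $H$ and whose unipotent
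radical $U$ contains $u$.

We say that a finite extension $K'$ of $K$ {\it splits} $\gamma$ if the
following conditions hold. The elements $s,u$ and the group $P$ are
defined over $K'$. The unipotent radical $R$ of $H$ is defined and split
over $K'$. Finally, $H/R$ has a split maximal torus $T_H$, with normalizer
$N$, such that the finite group $N/T_H$ is constant. Every sufficiently
large finite extension splits $\gamma$.

\begin{Lemma}\label{conj}
Assume that $K'$ splits $\gamma$. Let $L\supset K'$ be a field whose
absolute Galois group is a pro-$p$ group (the trivial group if $p=0$).
Then $G(L)$ acts transitively on $C(L)$.
\end{Lemma}
\begin{proof}
We must show that $H$-torsors over $L$ are trivial. A twisted form of
$H/R$ has a maximal torus defined over $L$, so every $H/R$-torsor reduces
to $N$. The order of $N/T_H$ is the product of $|\pi_0(H)|$ and the order
of the Weyl group of $H^\circ$. The latter group is a subquotient of $W$,
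so $p$ does not divide $|N/T_H|$. The torsor therefore reduces to the
split torus $T_H$ and is trivial. Hence every $H$-torsor reduces to the
split unipotent group $R$, and is trivial as well.
\end{proof}

\section{Multiplicative Higgs bundles}

Fix dominant cocharacters $\lambda_x$ of $T_+$, $x\in X$, which vanish
outside a finite set $\Sigma$. Fix also $\nu\in(G_+/G)(K)$ whose valuation
at each $x$ equals $\det\lambda_x$. When $G_+=G$ we simply have $\nu=1$.
We abbreviate $\sum_x\langle\rho,\lambda_x\rangle$ to $\rl$.

\subsection{The stack $\M$}

An element of $G_+(k(\!(t)\!))$ has {\it type} $\mu$, for $\mu$ dominant,
if it lies in $G_+(k[[t]])\,t^\mu\,G_+(k[[t]])$. The elements of type at
most $\mu$ define the reduced Schubert variety $\Gr^{\le\mu}$ in the affine
Grassmannian. It is Cohen-Macaulay of dimension $2\rmu$ (see \cite{Fal2}).

Let $\Hk$ be the Hecke stack of triples $(E,E',\varphi)$. Here $E$ and
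$E'$ are $G$-torsors on $X$, and $\varphi$ is an isomorphism over
$X\setminus\Sigma$ between the induced $G_+$-torsors, with determinant
$\nu$ and with relative position in $\Gr^{\le\lambda_x}$ at each
$x\in\Sigma$. Locally in the smooth topology, $\Hk$ is the product of
$\Bun_G$ and $\prod_x\Gr^{\le\lambda_x}$. We define $\M$ to be the pull
back of $\Hk$ along the diagonal of $\Bun_G$. Its points are pairs
$(E,\varphi)$, and each pair has a type $\mu=(\mu_x)$ with
$\mu_x\le\lambda_x$.

\begin{Lemma}\label{CM}
Every irreducible component of $\M$ has dimension at least $2\rl$. An open
substack of $\M$ of dimension at most $2\rl$ is Cohen-Macaulay.
\end{Lemma}
\begin{proof}
The stack $\Bun_G$ is smooth of dimension $e=(g-1)\dim G$. Let
$V\to\Bun_G$ be a smooth chart of dimension $n$. Then
$V'=V\times_{\Bun_G}V$ is smooth of dimension $2n-e$. The pull back
$\Hk_V$ of $\Hk$ to $V\times V$ is Cohen-Macaulay of pure dimension
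$2\rl+2n-e$. The fiber product $V'\times_{V\times V}\Hk_V$ is smooth over
$\M$ of relative dimension $2(n-e)$, and it is locally cut out by $2n$
equations in $V'\times\Hk_V$. Both assertions follow.
\end{proof}

\subsection{The fibration}\label{fibration}

Put $D_i=\sum_x\langle-w_0\omega_i,\lambda_x\rangle\,x$ and
$d_i=\deg D_i$. The function $\chi_i(\varphi)$ is a section of
$\Oc_X(D_i)$, and this defines
$$h:\M\to\A=\bigoplus_{i=1}^l{\rm H}^0(X,\Oc_X(D_i)).$$
As principal divisors have degree zero, $\sum_x\lambda_x$ is a dominant
cocharacter of $T$. Hence $\sum_id_i=\rl$ and $d_i\ge0$. All the $d_i$ are
positive unless all the $\lambda_x$ are central. By Riemann-Roch,
\begin{equation}\label{dimA}
\dim\A=\rl-(g-1)l\qquad\text{if all }d_i>2g-2.
\end{equation}
The discriminant of $G_+$ is a regular function of
$(\chi_1,\dots,\chi_l,\det)$. We let $\A^\heartsuit$ be the open set of
$a\in\A$ for which the discriminant of $(a,\nu)$ is a nonzero element of
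$K$.

\begin{Lemma}\label{codim}
Let $n\ge1$. If all $d_i\ge2g-1+n$, then $\A\setminus\A^\heartsuit$ has
codimension at least $n$ in $\A$.
\end{Lemma}
\begin{proof}
Evaluation at $n$ distinct points of $X\setminus\Sigma$ is a surjective
linear map $\A\to(\mathbb A^l)^n$. Every coset of $G$ in $G_+$ contains
regular semisimple elements, so this map sends $\A\setminus\A^\heartsuit$
into a product of $n$ hypersurfaces.
\end{proof}

\section{A pairing on torsion modules}

\subsection{The local construction}\label{local}

Let $\Oc$ be a discrete valuation ring with fraction field $L$. Let
$\Lambda$ be a free $\Oc$-module of finite rank with a perfect symmetric
form, and let $A$ be an isometry of $\Lambda_L=\Lambda\otimes L$. The
lattice dual to $\Lambda+A\Lambda$ is $\Lambda\cap A\Lambda$, and the
orthogonal complement of $(1-A)\Lambda_L$ is $\ker(1-A)$. Put
$$I=(\Lambda+A\Lambda)\cap(1-A)\Lambda_L,\qquad Q=I/(1-A)\Lambda.$$
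The module $Q$ has finite length. Any $\delta\in I$ can be written as
\begin{equation}\label{two}
\delta=\xi-A\xi=\alpha-A\beta,\qquad \xi\in\Lambda_L,\quad
\alpha,\beta\in\Lambda.
\end{equation}
For $\delta'\in I$ we then define
$$B(\delta,\delta')=(\xi-\alpha,\delta')\in L/\Oc.$$

\begin{Lemma}\label{pairing}
This formula defines a perfect pairing $Q\times Q\to L/\Oc$. In
particular, a submodule of $Q$ on which $B$ vanishes has at most half the
length of $Q$.
\end{Lemma}
\begin{proof}
In (\ref{two}) the element $\xi$ is unique modulo $\ker(1-A)$, and
$\alpha$ is unique modulo $\Lambda\cap A\Lambda$. Both ambiguities pair
integrally with $I$, so $B$ is well defined and bilinear on $I$. If
$\delta\in(1-A)\Lambda$ we may take $\xi=\alpha=\beta$, and
$B(\delta,\delta')=0$. If $\delta'=(1-A)\eta$ with $\eta\in\Lambda$, then
the relation $\xi-\alpha=A(\xi-\beta)$ gives
$$(\xi-\alpha,\delta')=(\xi-\alpha,\eta)-(\xi-\beta,\eta)
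=(\beta-\alpha,\eta)\in\Oc.$$
Thus $B$ descends to $Q$.

Assume that $(\xi-\alpha,I)\subset\Oc$. Since $I$ is a direct summand of
$\Lambda+A\Lambda$, this linear form on $I$ extends to an integral form on
$\Lambda+A\Lambda$. Hence $\xi-\alpha\in(\Lambda\cap A\Lambda)+\ker(1-A)$,
and so $\delta\in(1-A)\Lambda$. The map
$Q\to{\rm Hom}(Q,L/\Oc)$ is therefore injective, and it is bijective by
comparison of lengths.
\end{proof}

Both the condition $\delta\in I$ and the vanishing of $B(\delta,\delta')$
may be checked after replacing $\Oc$ by a discrete valuation ring which
dominates it.

\subsection{Degrees}\label{degrees}

Let $\kappa$ be a field extension of $k$ and let $(E,\varphi)$ be a
$\kappa$-point of $\M$ of type $\mu$. The adjoint bundle $\g_E$ on
$X_\kappa$ is selfdual, and $A=\Ad(\varphi)$ is an isometry of its generic
fiber. Inside this generic fiber consider the sheaves
$$\K=\g_E\cap\ker(1-A),\qquad
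\mathcal I=(\g_E+A\g_E)\cap{\rm im}(1-A).$$
The quotient $\Q=\mathcal I/(1-A)\g_E$ is a torsion sheaf, whose stalks
are modules of the kind considered above. The rank $z$ of $\K$ is the
dimension of the centralizer in $G$ of the generic value of $\varphi$.

\begin{Lemma}\label{length}
We have $\dim_\kappa{\rm H}^0(X_\kappa,\Q)=2\rmu+2\deg\K$.
\end{Lemma}
\begin{proof}
The bundle $\g_E$ has degree zero, so $(1-A)\g_E\simeq\g_E/\K$ has degree
$-\deg\K$. The length of $(\g_E+A\g_E)/\g_E$ at $x$ is
$2\langle\rho,\mu_x\rangle$, so $\g_E+A\g_E$ has degree $2\rmu$. The dual
of the bundle $(\g_E+A\g_E)/\mathcal I$ is
$\g_E\cap A\g_E\cap\ker(1-A)=\K$. Hence
$\deg\mathcal I=2\rmu+\deg\K$, and the formula follows.
\end{proof}

\section{Isotropy}

In this section $\Oc$ is a discrete valuation ring containing $k$, with
fraction field $L$, and $\partial_1,\partial_2$ are $k$-derivations of
$\Oc$. For $\sigma\in G(L)$ we put
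$r_i(\sigma)=(\partial_i\sigma)\sigma^{-1}\in\g\otimes L$. Then
\begin{equation}\label{cocycle}
r_i(\sigma\tau)=r_i(\sigma)+\Ad(\sigma)r_i(\tau).
\end{equation}
Given $\varphi\in G(L)$, we apply Section \ref{local} with
$\Lambda=\g\otimes\Oc$ and $A=\Ad(\varphi)$, and we write
$\delta_i=r_i(\varphi)$.

\subsection{A central extension}

We call $\partial_i$ {\it logarithmic} if $\partial_if\in f\Oc$ for all
$f\in L$. By (\ref{cocycle}) the function
$$c(\sigma,\tau)=\big(r_1(\sigma),\Ad(\sigma)r_2(\tau)\big)\in L/\Oc$$
is a $2$-cocycle on $G(L)$.

\begin{Lemma}\label{split}
Assume that $\partial_1$ and $\partial_2$ are logarithmic. Then there is a
function $b:G(L)\to L/\Oc$ satisfying
$$b(\sigma\tau)=b(\sigma)+b(\tau)+c(\sigma,\tau).$$
It vanishes on $G(\Oc)$, and also on $G(F)$ for any field $F$ with
$k\subset F\subset L$ which is annihilated by $\partial_1$ and
$\partial_2$.
\end{Lemma}
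\begin{proof}
Let $\widehat G$ be the central extension with underlying set
$G(L)\times L/\Oc$ defined by $c$, and write $\widehat\sigma=(\sigma,0)$.
The map $\sigma\mapsto\widehat\sigma$ is a homomorphism on any subgroup on
which $c$ vanishes.

For a root $\vartheta$ let $x_\vartheta$ be the root homomorphism, with
derivative $e_\vartheta$, and put
$$w_\vartheta(f)=x_\vartheta(f)x_{-\vartheta}(-f^{-1})x_\vartheta(f),
\qquad h_\vartheta(f)=w_\vartheta(f)w_\vartheta(1)^{-1}.$$
By Steinberg's theorem (Thm.8 in \cite{St2}), the group $G(L)$ is
generated by the elements $x_\vartheta(f)$ subject to the following
relations.
\begin{enumerate}
\item Additivity of $x_\vartheta$, and the commutator relations for pairs
of roots which are not opposite.
\item $h_\vartheta(f)h_\vartheta(f')=h_\vartheta(ff')$.
\item When $l=1$, the relation
$w_\vartheta(f)x_\vartheta(f')=x_{-\vartheta}(-f^{-2}f')w_\vartheta(f)$.
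\end{enumerate}
We verify these for the elements $\widehat{x_\vartheta(f)}$. Each relation
in (1) takes place in the unipotent radical of a Borel subgroup containing
$T$. Its Lie algebra is isotropic, so $c$ vanishes there.

Next let $\Lambda_f$ be the $\Oc$-span of $fe_\vartheta$,
$f^{-1}e_{-\vartheta}$ and $[e_\vartheta,e_{-\vartheta}]$. The form is
integral on $\Lambda_f$. The elements $\sigma$ with
$\Ad(\sigma)\Lambda_f=\Lambda_f$ and
$r_1(\sigma),r_2(\sigma)\in\Lambda_f$ thus form a subgroup on which $c$
vanishes. As the derivations are logarithmic, this subgroup contains
$x_\vartheta(f)$ and $x_{-\vartheta}(-f^{-1})$. So the word defining
$w_\vartheta(f)$ evaluates in $\widehat G$ to $\widehat{w_\vartheta(f)}$.

An element $n\in N_G(T)(L)$ is the product of an element of $T(L)$ and an
element of $G(k)$. Hence $r_i(n)\in{\rm Lie}(T)\otimes\Oc$, again because
the derivations are logarithmic. So $c$ vanishes on $N_G(T)(L)$, which
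gives (2). Finally ${\rm Lie}(T)$ is orthogonal to every root space.
Therefore $c(n,\sigma)=c(\sigma,n)=0$ for every root element $\sigma$,
which gives (3).

We obtain a homomorphic section $\sigma\mapsto(\sigma,b(\sigma))$, with
$b=0$ on root elements. The groups $G(\Oc)$ and $G(F)$ are generated by
their root elements (Section 8 in \cite{St2}), and $c$ vanishes on both.
Hence so does $b$.
\end{proof}

\begin{Proposition}\label{fixed}
Let $\partial_1,\partial_2$ and $F$ be as in Lemma \ref{split}. Assume
that
$$\varphi=\sigma\gamma\sigma^{-1}=m_1\gamma'm_2^{-1},$$
with $\sigma\in G(L)$, $m_1,m_2\in G(\Oc)$ and $\gamma,\gamma'\in G(F)$.
Then $\delta_1,\delta_2\in I$ and $B(\delta_2,\delta_1)=0$.
\end{Proposition}
\begin{proof}
Put $\xi_i=r_i(\sigma)$, $\alpha_i=r_i(m_1)$ and $\beta_i=r_i(m_2)$.
Applying $r_i$ to the equations $\varphi\sigma=\sigma\gamma$ and
$\varphi m_2=m_1\gamma'$ gives
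$$\delta_i=\xi_i-A\xi_i=\alpha_i-A\beta_i.$$
So $\delta_i\in I$. Applying $b$ to the same two equations gives
$$b(\varphi)=-c(\varphi,\sigma)=-(\delta_1,A\xi_2),\qquad
b(\varphi)=-c(\varphi,m_2)=-(\delta_1,A\beta_2).$$
Since $A(\xi_2-\beta_2)=\xi_2-\alpha_2$, the equality of these two values
says that $B(\delta_2,\delta_1)=0$.
\end{proof}

\subsection{Integral elements}

In a family of Higgs bundles the support of $\Q$ may move. At a moving
point the derivations need not be logarithmic, but $\varphi$ has no pole.
The next statement covers this situation.

\begin{Proposition}\label{moving}
Let $\gamma$ and $C$ be as in Section \ref{classes} and let $K'$ split
$\gamma$. Assume that $\Oc$ is strictly henselian and contains $K'$, and
that $\partial_1,\partial_2$ are $K'$-linear. If
$\varphi\in G(\Oc)\cap C(L)$, then $\delta_1,\delta_2\in I$ and
$B(\delta_2,\delta_1)=0$.
\end{Proposition}
\begin{proof}
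Consider the morphisms $C\simeq G/H\to G/P\to G/M$. We identify $G/M$ with
the closed conjugacy class of $s$, so that the composite takes an element
to its semisimple part. In a faithful representation of $G$ this composite
is given by a polynomial in one variable with coefficients in $K'$. The
image of $\varphi$ in $G/M$ is therefore an $\Oc$-point. As $G/P\to G/M$
is proper, so is its image in $G/P$. The latter point lifts to $G(\Oc)$,
because $P$ is smooth and $\Oc$ is strictly henselian.

By (\ref{cocycle}), conjugation by an element of $G(\Oc)$ preserves the
classes of $\delta_1,\delta_2$ modulo $(1-A)\Lambda$, up to transport of
structure. We may thus assume that $\varphi$ is an $L$-point of the
$P$-orbit $P/H$ of $\gamma$. This orbit is defined over $K'$ and is
contained in $sU$. Hence
$$\delta_i=(1-A)\xi_i\in{\rm Lie}(U)\otimes L\quad\text{for some }
\xi_i\in{\rm Lie}(P)\otimes L.$$
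Also $\delta_i\in\Lambda$. So $\delta_i\in I$, and in (\ref{two}) we may
take $\alpha=\delta_i$ and $\beta=0$. As ${\rm Lie}(P)$ is orthogonal to
${\rm Lie}(U)$, we find
$B(\delta_2,\delta_1)=(\xi_2-\delta_2,\delta_1)=0$.
\end{proof}

\section{The dimension of the fibers}

In this section $a$ is an arbitrary point of $\A$ and $\Z$ is a reduced
and irreducible closed substack of $h^{-1}(a)$. Choose a smooth
irreducible variety $S$ with a smooth morphism $S\to\Z$ of relative
dimension $n$, so that $\dim\Z=\dim S-n$. Put $\kappa=k(S)$ and let
$(E,\varphi)$ be the resulting $\kappa$-point of $\M$. We use the notation
$\mu$, $z$, $\K$ and $\Q$ of Section \ref{degrees}. The $\kappa$-vector
space $\Theta={\rm Der}_k(\kappa)$ has dimension $\dim S$.

\subsection{Local deformation classes}

A derivation $\partial\in\Theta$ extends $\Oc_X$-linearly to
$\Oc_{X_\kappa}$, and it defines a first order deformation of
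$(E,\varphi)$. Near a closed point $y$ of $X_\kappa$ the deformation of
$E$ is trivial. The deformed automorphism then has the form
$(1+\epsilon\delta)\varphi$, where $\delta$ is a rational section of
$\g_E$. The class $\delta_y(\partial)$ of $\delta$ modulo
$(1-A)\g_{E,y}$ is independent of choices and linear in $\partial$.

Suppose that $E$ is trivialized over a discrete valuation ring which
dominates $\Oc_{X_\kappa,y}$ and to which $\partial$ extends. Over that
ring, $\delta_y(\partial)$ is represented by
$(\partial\varphi)\varphi^{-1}$.

\begin{Proposition}\label{isotropic}
For every closed point $y$ of $X_\kappa$, the space $\delta_y(\Theta)$ is
contained in $\Q_y$ and the pairing $B$ vanishes on it.
\end{Proposition}
\begin{proof}
Choose a central element $\zeta\in G_+(\overline K)$ with $\det\zeta=\nu$.
The element $\zeta^{-1}\varphi$ has trivial determinant, and its
fundamental characters lie in $\overline K$ because $h$ is constant on
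$\Z$. Hence it belongs to the conjugacy class $C$ of some
$\gamma\in G(\overline K)$. Choose $K'$ which splits $\gamma$ and over
which $\zeta$ is defined. Replacing $\varphi$ by $\zeta^{-1}\varphi$
changes neither $A$ nor $(\partial\varphi)\varphi^{-1}$.

Assume first that $y$ lies over the generic point of $X$. Let $X'$ be the
normalization of $X$ in $K'$, and let $\Oc$ be the strict henselization of
$X'_\kappa$ at a point above $y$. This ring contains $K'$, the elements of
$\Theta$ extend to $K'$-derivations of it, and $E$ is trivial over it. As
$\varphi$ has no pole at $y$, Proposition \ref{moving} applies.

Otherwise $y$ lies over a closed point $x$, and its completed local ring
is $\kappa[[t]]$ for a local parameter $t$ of $X$ at $x$. Trivialize $E$
over $\kappa'[[t]]$, with $\kappa'/\kappa$ finite and separable. The map
$T_+\to G_+/G$ splits, so there is $\tau\in T_+(k(\!(t)\!))$ with
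valuation $\mu_x$ and determinant $\nu$. The Cartan decomposition gives
$\varphi=m_1\tau m_2^{-1}$ with $m_1,m_2\in G_+(\kappa'[[t]])$. These two
elements have the same determinant. Multiplying both on the right by a
suitable element of $T_+(\kappa'[[t]])$, we may take them in
$G(\kappa'[[t]])$.

Embed $K'$ over $K$ in a finite extension $F=k(\!(t')\!)$ of
$k(\!(t)\!)$. The maximal tamely ramified extension of
$\kappa'(\!(t')\!)$ satisfies the hypothesis of Lemma \ref{conj}. Hence
$\zeta^{-1}\varphi$ is conjugate to $\gamma$ over a field
$L=\kappa''(\!(t'^{1/e})\!)$, with $\kappa''/\kappa$ finite and separable.
The elements of $\Theta$ extend to $\kappa''$, and then coefficientwise to
$L$. These extensions are logarithmic and annihilate $F$. Now apply
Proposition \ref{fixed} with $\gamma'=\zeta^{-1}\tau$.
\end{proof}

\subsection{The estimate}

\begin{Theorem}\label{main}
Let $\Z$ be an irreducible closed substack of a fiber of $h$. Let $\mu$ be
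the type of its generic point $(E,\varphi)$, and let $z$ be the dimension
of the centralizer in $G$ of the generic value of $\varphi$. Then
$$\dim\Z\le\rmu+(g-1)z\le\rl+(g-1)z.$$
\end{Theorem}
\begin{proof}
Let $\Theta_1\subset\Theta$ be the common kernel of the maps $\delta_y$.
By Proposition \ref{isotropic} and Lemma \ref{pairing}, the submodule
generated by $\delta_y(\Theta)$ has at most half the length of $\Q_y$.
Lemma \ref{length} therefore gives
$$\dim\Theta/\Theta_1\le\rmu+\deg\K.$$

The sheaf of infinitesimal automorphisms of $(E,\varphi)$ is $\K$. A
derivation in $\Theta_1$ defines a locally trivial deformation, and so a
class in ${\rm H}^1(\K)$. The kernel $\Theta_0$ of the resulting linear
map $\Theta_1\to{\rm H}^1(\K)$ consists of the derivations whose
deformation is trivial. The relative tangent space of $S\to\Z$ consists of
such derivations together with a trivialization. Hence
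$n=\dim\Theta_0+\dim{\rm H}^0(\K)$, and
$$\dim\Z=\dim\Theta-n\le\rmu+\deg\K+\dim{\rm H}^1(\K)-\dim{\rm H}^0(\K).$$
By Riemann-Roch the right hand side equals $\rmu+(g-1)z$. The second
inequality holds because $\mu\le\lambda$.
\end{proof}

\section{Geometry of the fibration}

\subsection{The flat case}

The hypothesis on the degrees in the next statement is automatic when
$g=0$. When $g=1$ it says that some $\lambda_x$ is not central.

\begin{Theorem}\label{flat}
Assume that all $d_i>2g-2$, and that $g\le1$ or $l=1$. Then $\M$ is
Cohen-Macaulay of pure dimension $2\rl$ and $h$ is flat. Every nonempty
fiber of $h$ is Cohen-Macaulay of pure dimension $\rl+(g-1)l$.
\end{Theorem}
\begin{proof}
We claim that every fiber has dimension at most $\rl+(g-1)l$. For $g\le1$
this follows from Theorem \ref{main} and the inequality $z\ge l$. Let
$l=1$. Then either $z=1$, or $z=3$ and $\varphi$ is central. In the second
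case $\rmu=0$, and the bound $3(g-1)$ is less than $d_1+g-1=\rl+g-1$. This
proves the claim.

By (\ref{dimA}) we get $\dim\M\le2\rl$. So $\M$ is Cohen-Macaulay of pure
dimension $2\rl$ by Lemma \ref{CM}. As $\A$ is smooth and the fibers have
dimension at most $\dim\M-\dim\A$, the morphism $h$ is flat, and its fibers
are Cohen-Macaulay of the stated dimension.
\end{proof}

\begin{Corollary}
Assume that $g=0$ and that some $\lambda_x$ is not central. Then $\M$ is
normal. At the generic point of any irreducible component of any fiber of
$h$, the generic value of $\varphi$ is a regular element.
\end{Corollary}
\begin{proof}
Comparing Theorems \ref{main} and \ref{flat} gives $z=l$ for every
component of a fiber, which is the second assertion.

For the first it suffices to show that $\M$ is smooth in codimension one.
The points of type $\mu\ne\lambda$ form a locus of dimension at most
$2\rmu\le2\rl-2$, by Theorem \ref{flat} applied to $\mu$. By Lemma
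\ref{codim} and flatness, the complement of $h^{-1}(\A^\heartsuit)$ also
has codimension at least two. So let $(E,\varphi)$ be a closed point of
type $\lambda$ over $\A^\heartsuit$. The stack $\Hk$ is smooth at
$(E,E,\varphi)$. A \v Cech cocycle $\xi$ with values in
$\g_E\cap A^{-1}\g_E$ deforms this point, and it moves the two torsors by
$\xi$ and $A\xi$. Hence $\Hk$ is transversal to the diagonal provided that
$$1-A:{\rm H}^1(\g_E\cap A^{-1}\g_E)\to{\rm H}^1(\g_E)$$
is surjective. The cokernel of this map is dual to
${\rm H}^0(\K\otimes\Omega_X)$. As $\Omega_X$ has negative degree, a
section of $\K\otimes\Omega_X$ is ad-nilpotent. Generically it lies in the
Lie algebra of a maximal torus, so it is zero.
\end{proof}

\subsection{Slices in the affine Grassmannian}

Let $G_+=G$ and let $\lambda$ be a single dominant coweight. The elements
$w\in G(k[t^{-1}])$ with $w(\infty)=1$ and of type at most $\lambda$ at
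$t=0$ form an open affine subvariety $\mathcal W^\lambda$ of
$\Gr^{\le\lambda}$. For $\gamma\in G(k)$ define functions $H_{ij}$ on
$\mathcal W^\lambda$ by
$$\chi_i(\gamma w)=\chi_i(\gamma)+\sum_{j=1}^{d_i}H_{ij}(w)\,t^{-j}.$$
They generate the image in $k[\mathcal W^\lambda]$ of the classical Bethe
subalgebra attached to $\gamma$ (see \cite{IR}). The following is a
multiplicative counterpart of freeness over shift of argument subalgebras
(compare \cite{PY}).

\begin{Corollary}\label{bethe}
If $\gamma$ is regular, then the $H_{ij}$ form a regular sequence, and
$k[\mathcal W^\lambda]$ is a free module over the polynomial ring which
they generate.
\end{Corollary}
\begin{proof}
Take $X=\mathbb P^1$ with the pole at $0$, and send $w$ to the trivial
torsor with the automorphism $\gamma w$. An isomorphism between two such
pairs is a constant element of $G$, and it centralizes $\gamma$ by
evaluation at $\infty$. So
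$[\mathcal W^\lambda/Z_G(\gamma)]\to\M$ is a monomorphism. By Theorem
\ref{flat}, the common zero locus of the $H_{ij}$ has dimension at most
$(\rl-l)+l=\rl$.

There are $\rl$ functions $H_{ij}$, and $\mathcal W^\lambda$ is
Cohen-Macaulay of dimension $2\rl$. Rescaling $t$ makes
$k[\mathcal W^\lambda]$ a connected graded algebra in which $H_{ij}$ has
degree $j$. The $H_{ij}$ are thus part of a homogeneous system of
parameters, and both assertions follow.
\end{proof}

\subsection{Higher genus}

For the rest of the paper $g\ge2$.

\begin{Theorem}\label{high}
Assume that all $d_i\ge2g+(g-1)(\dim G-l)$. Then $\M$ is Cohen-Macaulay of
pure dimension $2\rl$, and $h^{-1}(\A^\heartsuit)$ is dense in $\M$.
\end{Theorem}
\begin{proof}
Over $\A^\heartsuit$ we have $z=l$. So $h^{-1}(\A^\heartsuit)$ has
dimension at most $2\rl$, by Theorem \ref{main} and (\ref{dimA}). The
other fibers have dimension at most $\rl+(g-1)\dim G$. By Lemma
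\ref{codim} they lie over a subset of codimension greater than
$(g-1)(\dim G-l)$, so their union has dimension less than $2\rl$. Now
apply Lemma \ref{CM}.
\end{proof}

Let $\theta$ be the highest root, with coroot $\theta^\vee$. Let $H$ be
the centralizer of $x_\theta(1)$. It is the kernel of the character
$\theta$ on the parabolic subgroup defined by $\theta^\vee$. In particular
$H$ is normalized by $T$ and centralizes the whole root subgroup. When
$l\ge2$ the element $x_\theta(1)$ is not regular, so $\dim H>l$.

\begin{Theorem}\label{notflat}
Assume that $l\ge2$ and $G_+=G$. Let $D=\sum_xn_x\,x$ be any effective
divisor and put $\lambda_x=2n_x\theta^\vee$, so that all $d_i\ge2\deg D$.
Then the unipotent fiber of $h$ has dimension at least
$\rl+(g-1)\dim H$, and $h$ is not flat.
\end{Theorem}
\begin{proof}
Let $E_T$ be the $T$-torsor induced from $\Oc_X(-D)$ by $\theta^\vee$, and
let $E$ be the associated $G$-torsor. The line bundle attached to $\theta$
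is $\Oc_X(-2D)$. Its rational section $1$ has a pole of order $2n_x$ at
$x$. A calculation in ${\rm SL}_2$ shows that the rational automorphism
$\varphi=x_\theta(1)$ of $E$ has type $\lambda$.

Let $J$ be the twist of $H$ by $E_T$. It is the smooth closed subgroup
scheme of ${\rm Aut}(E)$ whose generic fiber is the centralizer of
$\varphi$. Twisting $(E,\varphi)$ by $J$-torsors defines a morphism from
the smooth stack $\Bun_J$ to the unipotent fiber, and this morphism is
fully faithful on $k$-points. The roots of $H$ are the roots $\vartheta$
with $\langle\vartheta,\theta^\vee\rangle\ge0$. Hence
$$\deg{\rm Lie}(J)=-\langle2\rho,\theta^\vee\rangle\deg D=-\rl.$$
By Riemann-Roch, $\Bun_J$ has dimension $\rl+(g-1)\dim H$ at the trivial
torsor. This proves the first assertion.

The open set $\A^\heartsuit$ contains the characters of the constant
regular semisimple elements, so it is dense. If $h$ were flat, every
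component of $\M$ would dominate $\A$. Theorem \ref{main}, applied over
$\A^\heartsuit$, would then give $\dim\M\le\dim\A+\rl+(g-1)l$. By flatness
every fiber would have dimension at most $\rl+(g-1)l$, which contradicts
the first assertion.
\end{proof}

\begin{Remark}
Theorems \ref{flat} and \ref{notflat} show that $h$ is flat for all pole
data of sufficiently large degrees $d_i$ if and only if $g\le1$ or $l=1$.
For $g\ge2$ and $l\ge2$ we have not determined the exact dimension of each
fiber, nor the individual $\lambda$ for which $h$ happens to be flat. We
also do not know whether Theorem \ref{main} holds when $p$ divides the
order of $W$.
\end{Remark}

\end{document}
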